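\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newcommand{\Mbar}{\overline M}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Pixton's relations via square roots]{Pixton's relations for
  weighted pointed curves via square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Janda has proven Pixton's generalized Faber-Zagier relations in the
  Chow ring of Hassett's moduli spaces $\Mbar_{g, \mathbf w}$ by
  virtual localization. We give a proof, for all weights, which needs
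  no virtual class, no localization and no reconstruction theorem.

  The geometric input is that the Chern classes of a vector bundle
  vanish above its rank. Applied to $H^1$ of a square root of
  $\cO(-\sum p_j)$, this shows that an explicit graph sum is a
  polynomial in a parameter $t$. The relations are the leading
  coefficients of its apparent pole at $t = \sqrt{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted pointed curves}

\subsubsection{Definition}

We work over $\CC$ and with rational Chow groups. Fix a genus $g$ and
rational weights $\mathbf w = (w_1, \dotsc, w_n)$ with $0 < w_j \le 1$
and $2g - 2 + \sum w_j > 0$. Hassett's space $\Mbar_{g, \mathbf w}$
\cite{Ha03} is the smooth proper Deligne-Mumford stack of connected
nodal curves of genus $g$ with smooth points $p_1, \dotsc, p_n$ such
that $\omega(\sum w_jp_j)$ is ample and coinciding points have total
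weight at most $1$. For $\mathbf w = (1, \dotsc, 1)$ it is
$\Mbar_{g, n}$.

Multiplying all weights by a number slightly below $1$ does not change
the moduli problem. We therefore assume throughout that
\begin{equation}
  \label{eq:generic}
  \text{no set of markings has total weight exactly $1$.}
\end{equation}

\subsubsection{Tautological classes}

Let $\pi$ be the universal curve, $\sigma_j$ its sections and $K =
c_1(\omega_\pi)$. We set
\begin{equation*}
  \psi_j = \sigma_j^* K = -\sigma_j^*[\sigma_j], \qquad
  \kappa_m = \pi_* K^{m + 1}, \qquad
  D_{jl} = \sigma_j^*[\sigma_l] \quad (j \neq l).
\end{equation*}
Since $\sigma_j = \sigma_l$ along $D_{jl}$, for distinct $j, l, m$ we
have
\begin{equation}
  \label{eq:diag}
  D_{jl}\psi_j = D_{jl}\psi_l = -D_{jl}^2, \qquad
  D_{jl}D_{lm} = D_{jl}D_{jm}.
\end{equation}
For a set $b$ of markings and any $j \in b$, the locus where the
points of $b$ coincide has class $D_b = \prod_{l \in b \setminus
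  \{j\}} D_{jl}$. In a product with $D_b$ we write $\psi_b$ for
$\psi_j$.

A dual graph $\Gamma$ has a gluing map $\xi_\Gamma\colon \Mbar_\Gamma =
\prod_v \Mbar_{g(v), \mathbf w(v)} \to \Mbar_{g, \mathbf w}$. Here the
half-edges, among which we do not count the markings, have weight
$1$. The two cotangent line classes at an edge are called $\psi'$ and
$\psi''$. The factor of a vertex $v$ carries its own $\kappa$-classes
$\kappa_m^{(v)}$. Giving the dualizing sheaf poles at the half-edges
$h$ at $v$ changes them to
\begin{equation}
  \label{eq:kappa}
  \tilde\kappa_m^{(v)} = \kappa_m^{(v)} + \sum_h \psi_h^m,
  \qquad \text{and we have} \qquad
  \xi_\Gamma^* \kappa_m = \sum_v \tilde\kappa_m^{(v)}.
\end{equation}

\subsection{Formulation of the relations}

The relations are built from the Faber-Zagier series
\begin{equation*}
  A(z) = \sum_{k \ge 0} a_k z^k, \qquad
  B(z) = \sum_{k \ge 0} \frac{6k + 1}{6k - 1} a_k z^k, \qquad
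  a_k = \frac{(6k)!}{(3k)!\,(2k)!\,72^k},
\end{equation*}
and the series
\begin{equation*}
  C_1 = C = B/A, \qquad C_{k + 1} = (12z^2\partial_z - 4kz) C_k.
\end{equation*}
The series $C_k$ is divisible by $z^{k - 1}$. A series $f = \sum f_m
z^m$ gives classes
\begin{equation*}
  \{f\}_\kappa = \sum_m f_m \kappa_m, \qquad
  \{f\}_{D_b} = (-1)^{|b| - 1} D_b \sum_m f_m \psi_b^{m - |b| + 1},
\end{equation*}
the second one provided that $z^{|b| - 1}$ divides $f$. Both brackets
send $z^m$ to a class of codimension $m$.

For $S \subseteq \{1, \dotsc, n\}$ define the class of mixed degree
\begin{multline*}
  \cR_S = \sum_{\Gamma, \zeta} \frac 1{|\Aut(\Gamma)|} \xi_{\Gamma*}
  \Big(\prod_v \zeta_v^{g(v) - 1 + |S_v|}
  \exp(-\{\log A(\zeta_v z)\}_{\kappa^{(v)}}) \\
  \cdot \sum_{P \vdash S_v} \prod_{b \in P} \{C_{|b|}(\zeta_v z)\}_{D_b}
  \cdot \prod_e \Delta_e\Big).
\end{multline*}
The outer sum runs over dual graphs $\Gamma$ and all colorings $v
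\mapsto \zeta_v \in \{\pm 1\}$ of their vertices. The set $S_v$
consists of the elements of $S$ lying at $v$, and $P$ runs over its
set partitions. An edge whose ends have colors $\zeta'$ and $\zeta''$
contributes
\begin{equation*}
  \Delta_e = \frac{(\zeta' + \zeta'') A(\zeta'\psi')^{-1}
    A(\zeta''\psi'')^{-1} + \zeta' C(\zeta'\psi') +
    \zeta'' C(\zeta''\psi'')}{2(\psi' + \psi'')}.
\end{equation*}
That this quotient is a power series will also follow from the proof.

\begin{prop}[{\cite[Proposition~1]{Ja13}}]
  \label{prop:fz}
  If $3r \ge g + 1 + |S|$, the codimension $r$ part of $\cR_S$ is zero
  in $A^r(\Mbar_{g, \mathbf w})$.
\end{prop}

\begin{rem}
  The sign $\zeta_v^{g(v) - 1 + |S_v|}$ is missing from the display in
  \cite[Proposition~1]{Ja13}. It is present in the vertex term of
  \cite[Section~6.3.3]{Ja13}, from which that display is read off, and
  it is needed. On $\Mbar_{1, 1}$ with $r = |S| = 1$, the smooth and
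  the nodal graph contribute $\frac 16$ and $-\frac 16$ with the sign,
  but $0$ and $-\frac 16$ without it.
\end{rem}

On $M_g$ these relations were proven by Pandharipande-Pixton
\cite{PaPi13}. Their extension to $\Mbar_{g, n}$ was conjectured by
Pixton \cite{Pi12} and proven in cohomology in \cite{PPZ15}, using
Witten's $3$-spin class and Teleman's classification \cite{Te12}. We
know of two proofs in Chow, both by Janda. The first \cite{Ja13} uses
stable quotients. The second \cite{Ja17} is simpler, treats $\Mbar_{g,
  n}$, and uses the equivariant Gromov-Witten theory of $\mathbb
P^1$. Both rest on virtual localization and on Givental's method for
summing the localization graphs \cite{Gi01}. The proof below needs
only standard facts on moduli of weighted and twisted curves, and the
Grothendieck-Riemann-Roch theorem.

Several of its ideas come from earlier work. Clader \cite{Cl17}
obtained relations by combining the vanishing of Chern classes on
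moduli of roots with Chiodo's formula \cite{Ch08b}, and these are
compared with Pixton's relations in \cite{ClJa18}. Light points and a
Riccati equation are used in \cite{Io05, PaPi13, Ja13}. Finding
Pixton's relations in the poles of a Givental graph sum is the method
of \cite{PPZ15, Ja17, Ja18}. The closest result is due to Genlik-Janda
\cite[Theorem~F]{GeJa26}. They show that the poles of the
Givental-Teleman formula for a shifted Chiodo class generate the same
formal ideal as Pixton's relations, and they appeal to \cite{Ja17} for
validity in Chow. Our graph sum is also a formula for a shifted Chiodo
class. What we add is that such a formula can be verified directly in
Chow, for all weights at once, by forgetting a single light point
(Lemma~\ref{lem:forget}).

\subsection{Plan of the paper}

In Section~\ref{sec:roots} we compute the Chern classes of a vector
bundle of rank $g - 1 + |S|/2$. In Section~\ref{sec:family} we write
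down a graph sum $\Omega_S(t)$ which gives these classes at $t = 0$,
and whose derivative in $t$ is obtained by adding a point to $S$ and
forgetting it again. Each new point raises the fiber dimension by $1$
and the rank only by $\frac 12$, so $\Omega_S(t)$ is a polynomial. In
Section~\ref{sec:eval} we let $t$ tend to $i = \sqrt{-1}$ and obtain
Proposition~\ref{prop:fz}.

\section{Moduli spaces of square roots}
\label{sec:roots}

\subsection{Construction}
\label{sec:roots:const}

Let $|S|$ be even and positive, and let $D = \sum_{j \in S}
\sigma_j$. We recall the moduli space of square roots of $\cO(-D)$;
see \cite[Section~3]{Ch08a} and \cite[Section~1]{JPPZ20}.

Let $\widetilde M$ be the stack of $\mathbf w$-stable balanced twisted
curves with stabilizer $\mu_2$ at every node and no other
stabilizers. It is obtained from $\Mbar_{g, \mathbf w}$ by extracting
a square root $\tau$ of the smoothing parameter of each node
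\cite{Ol07}. So it is smooth and proper, and flat of degree $1$ over
$\Mbar_{g, \mathbf w}$. Near a node its universal curve is $[\{xy =
\tau\}/\mu_2]$. Let $Y$ be the stack of such curves together with a
line bundle $L$ and an isomorphism $L^{\otimes 2} \cong \cO(-D)$. It
is separated and \'etale over $\widetilde M$.

The stabilizer of a node $e$ acts on $L$ by a sign $(-1)^{a(e)}$,
where $a(e) \in \{0, 1\}$. We call a function $a$ on the edges of
$\Gamma$ \emph{admissible} if for each vertex $v$ its sum over the
half-edges at $v$ has the parity of $|S_v|$. On a curve with dual
graph $\Gamma$, roots of type $a$ exist exactly when $a$ is
admissible. There are then $2^{2g(v)}$ choices on each normalized
component and $2^{h^1(\Gamma)}$ ways to glue them. This gives $2^{2g -
  h^1(\Gamma)}$ roots, each with two automorphisms. As there are
$2^{h^1(\Gamma)}$ admissible functions, every curve has $2^{2g}$
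roots. Hence
\begin{equation*}
  \rho\colon Y \to \Mbar_{g, \mathbf w}
\end{equation*}
is proper and flat, and after base change to $\Mbar_\Gamma$ its part
of admissible type $a$ has degree $2^{2g - 1 - h^1(\Gamma)}$. We write
$\pi\colon \cC \to Y$ for the universal twisted curve and $L$ for the
universal root.

\begin{lem}
  \label{lem:bundle}
  We have $\pi_*L = 0$, and $\VV = R^1\pi_* L$ is a vector bundle of
  rank $g - 1 + |S|/2$.
\end{lem}
\begin{proof}
  On a fiber, the square of a section of $L$ is a constant function
  which vanishes on $D \neq \emptyset$. So the section is zero. The
  rank is given by Riemann-Roch.
\end{proof}

\subsection{The formula}

Let $\iota\colon N \to Y$ be the base change by $\rho$ of the stack of
$\mathbf w$-stable curves with a chosen node, whose branches are not
ordered. The type $a$ of the node is locally constant on $N$. With the
Bernoulli polynomials defined by $\sum B_m(x) u^m/m! = ue^{xu}/(e^u -
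1)$, set
\begin{equation*}
  \beta_a(u) = \sum_{m \ge 1} \frac{B_{m + 1}(a/2)}{(m + 1)!} u^m.
\end{equation*}
For $a \in \{0, 1\}$ this series is odd. Chiodo's formula \cite{Ch08b}
takes the form
\begin{equation}
  \label{eq:grr}
  \ch(R\pi_* L) = \pi_*\left(\frac{Ke^{-D/2}}{e^K - 1}\right) +
  \iota_* \frac{\beta_a(\psi') + \beta_a(\psi'')}{\psi' + \psi''}.
\end{equation}
Our points may collide, so we need the version for roots of a general
line bundle; see \cite[Section~2]{JPPZ20} and \cite{ChHo24}. For
completeness we recall its derivation.

Let $Z \subset \cC$ be the locus of nodes. Its conormal bundle has
Chern roots $u' = \psi'/2$ and $u'' = \psi''/2$, and $\mu_2$ acts on
it by $-1$. The relative inertia of $\pi$ is $\cC \sqcup Z$, so
Grothendieck-Riemann-Roch for smooth Deligne-Mumford stacks
\cite{To99} reads
\begin{equation*}
  \ch(R\pi_* L) = \pi_*(e^{-D/2} \td T_\pi) +
  (\pi|_Z)_* \frac{(-1)^a \td T_{Z/Y}}{(1 + e^{u'})(1 + e^{u''})}.
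\end{equation*}
Here $\td T_{Z/Y} = (e^{u' + u''} - 1)/(u' + u'')$. By Mumford's
computation \cite[Section~5]{Mu83}, $\td T_\pi$ is $K/(e^K - 1)$ plus
the push-forward from $Z$ of $(\beta_0(u') + \beta_0(u''))/(u' +
u'')$. Now $D$ is disjoint from $Z$, and
\begin{gather*}
  \frac{e^{u' + u''} - 1}{(1 + e^{u'})(1 + e^{u''})} =
  1 - \frac 1{1 + e^{u'}} - \frac 1{1 + e^{u''}}, \\
  \beta_0(u) + (-1)^a\left(\frac 12 - \frac 1{1 + e^u}\right) =
  2\beta_a(2u).
\end{gather*}
So the terms on $Z$ add up to $4(\beta_a(\psi') +
\beta_a(\psi''))/(\psi' + \psi'')$. Locally $N$ is given by $\tau^2 =
0$, while $Z$ is a $\mu_2$-gerbe over $\tau = 0$. Thus $[Z]$ pushes
forward to $[N]/4$, which gives \eqref{eq:grr}.

\subsection{Pushing forward}

We express the Chern classes of $\VV$ through the series $F_k$, $k \ge
0$, defined by
\begin{equation*}
  \log F_k(z) = -\sum_{m \ge 1} \frac{B_{m + 1}(k/2)}{m(m + 1)} (-4z)^m.
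\end{equation*}
Their coefficients are polynomials in $k$. The identity $B_{m + 1}(x +
1) - B_{m + 1}(x) = (m + 1)x^m$ and the oddness of $\beta_0$ and
$\beta_1$ give
\begin{equation}
  \label{eq:F}
  F_{k + 2} = (1 + 2kz) F_k, \qquad
  F_0(z)F_0(-z) = F_1(z)F_1(-z) = 1.
\end{equation}
We also need the two-variable power series
\begin{align*}
  \Phi(K, D) &= \sum_{m \ge 1} \frac{(-4)^m}{m(m + 1)} K^{m + 1}
  B_{m + 1}\left(-\frac D{2K}\right), \\
  \Psi(K, D) &= \frac{\Phi(K, D) - \Phi(K, 0)}D.
\end{align*}
They satisfy
\begin{equation}
  \label{eq:Psi}
  \Phi(z, -kz) = -z \log F_k, \qquad k\Psi(z, -kz) = \log(F_k/F_0).
\end{equation}
For any set $T$ of markings put
\begin{equation*}
  \Theta_T = \exp \sum_{j \in T} \Psi\Big(\psi_j, -\psi_j +
  \sum_{l \in T \setminus \{j\}} D_{jl}\Big).
\end{equation*}
The next lemma is the analog of \cite[Corollary~4]{JPPZ17} for
colliding points.

\begin{lem}
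  \label{lem:chern}
  The class $\rho_* \sum_m 4^m c_m(\VV)$ equals
  \begin{equation*}
    \exp(-\{\log F_0\}_\kappa) \Theta_S
    \sum_{\Gamma, a} \frac{2^{2g - 1 - h^1(\Gamma)}}{|\Aut(\Gamma)|}
    \xi_{\Gamma*} \prod_e
    \frac{1 - F_{a(e)}(\psi') F_{a(e)}(\psi'')}{\psi' + \psi''},
  \end{equation*}
  where $a$ runs over the admissible functions.
\end{lem}
\begin{proof}
  The logarithm of $\sum 4^m c_m(\VV)$ is $\sum_{m \ge 1} (-4)^m (m -
  1)! \ch_m(R\pi_* L)$. By \eqref{eq:grr} this is
  \begin{equation*}
    \pi_* \Phi(K, D) + \iota_* \phi, \qquad
    \phi = \frac{\log F_a(\psi') + \log F_a(\psi'')}\nu,
  \end{equation*}
  where $\nu = -\psi' - \psi''$ is the class of the normal bundle of
  $\iota$. The exponential of the first summand is $\exp(-\{\log
  F_0\}_\kappa) \Theta_S$, because
  \begin{equation*}
    \pi_* \Phi(K, D) = \pi_* \Phi(K, 0) +
    \sum_{j \in S} \sigma_j^* \Psi(K, D).
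  \end{equation*}

  Let $\iota_k$ be defined like $\iota$, with an ordered list of $k$
  distinct nodes. The excess intersection formula writes
  $(\iota_*\phi)^m$ as a sum over the partitions of the $m$ factors
  into blocks which choose the same node. A block of size $l$
  contributes $\phi^l \nu^{l - 1}$. Therefore
  \begin{equation*}
    \exp(\iota_* \phi) = \sum_{k \ge 0} \frac 1{k!} \iota_{k*}
    \prod_{j = 1}^k \frac{e^{\nu_j\phi_j} - 1}{\nu_j}.
  \end{equation*}
  The stack of $\mathbf w$-stable curves with a set of $k$ chosen
  nodes is the disjoint union of the $[\Mbar_\Gamma/\Aut(\Gamma)]$
  over the graphs with $k$ edges. It remains to insert the degrees
  from Section~\ref{sec:roots:const}.
\end{proof}

\section{A family of graph sums}
\label{sec:family}

\subsection{Differential algebra}

In this section all series in $z$ have coefficients which are
holomorphic functions on the disc $|t| < 1$. Let $s = \sqrt{1 + t^2}$
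with $s(0) = 1$, and let $x_\zeta = t + \zeta s$ for $\zeta \in \{\pm
1\}$ be the two roots of $x^2 = 2tx + 1$. The Riccati equation
\begin{equation}
  \label{eq:riccati}
  z\partial_t \delta + \delta^2 = 2t\delta + 1
\end{equation}
has a unique solution $\delta^\zeta = \sum \delta_m z^m$ with
$\delta_0 = x_\zeta$, since it expresses $2\zeta s\delta_m$ in terms
of earlier coefficients. We drop the superscript when $\zeta$ is
fixed. The equation is chosen to reproduce the recursion \eqref{eq:F},
in the following sense.

\begin{lem}
  \label{lem:moments}
  At $t = 0$ the series
  \begin{equation*}
    f_k = \sum_{P \vdash \{1, \dotsc, k\}} \prod_{b \in P}
    (z\partial_t)^{|b| - 1} \delta^\zeta
  \end{equation*}
  equals $\zeta^k F_k/F_0$. In particular $\delta^\zeta|_{t = 0} =
  \zeta F_1/F_0$.
\end{lem}
\begin{proof}
  By the Leibniz rule $f_k = \nabla^k 1$ for $\nabla = z\partial_t +
  \delta$. Equation \eqref{eq:riccati} says that $f_2 = 2tf_1 +
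  f_0$. Applying $\nabla^k$ and using $[\nabla, t] = z$ gives
  \begin{equation*}
    f_{k + 2} = 2tf_{k + 1} + (1 + 2kz) f_k.
  \end{equation*}
  Now set $t = 0$. By \eqref{eq:F}, the ratio $\zeta^k f_k/F_k$ has
  period $2$ in $k$.

  On the other hand, separating the blocks of size one gives
  \begin{equation*}
    \zeta^k f_k = (\zeta\delta)^k \sum_{l \ge 0} \binom kl
    \delta^{-l} q_l,
  \end{equation*}
  where $q_l$ is the part of $f_l$ coming from partitions without such
  blocks. Since $q_l$ has order at least $l/2$ in $z$ and $\zeta\delta
  = 1 + O(z)$, each coefficient of $\zeta^k f_k/F_k$ is a polynomial
  in $k$. A periodic polynomial is constant, and the value at $k = 0$
  is $1/F_0$.
\end{proof}

Define $\gamma^\zeta = \sum \gamma_m z^m$ by
\begin{equation}
  \label{eq:gamma}
  z\partial_t \gamma^\zeta = \delta^\zeta - x_\zeta, \qquad
  \gamma^\zeta|_{t = 0} = \log F_0 - \tfrac 12 \log 2,
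\end{equation}
and let $R(z)$ be the $2 \times 2$ matrix with rows
$e^{\gamma^\zeta}(1, \delta^\zeta)$. Equations \eqref{eq:riccati} and
\eqref{eq:gamma} give
\begin{equation}
  \label{eq:R}
  z\partial_t R = RH - \Lambda R, \qquad
  H = \begin{pmatrix} 0 & 1 \\ 1 & 2t \end{pmatrix}, \quad
  \Lambda = \begin{pmatrix} x_+ & 0 \\ 0 & x_- \end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:moments}, the rows of $R$ at $t = 0$ are $(F_0,
\zeta F_1)/\sqrt 2$. As in \cite{Gi01}, we form the matrix
\begin{equation*}
  W = W(z_1, z_2) = \frac{1 - R(z_1) R(z_2)^T}{z_1 + z_2}.
\end{equation*}
Its rows and columns are indexed by colors, and $W(z_1, z_2)^T =
W(z_2, z_1)$.

\begin{lem}
  \label{lem:edge}
  We have $R(z)R(-z)^T = 1$, so that $W$ is a power series. Moreover
  \begin{equation}
    \label{eq:W}
    -\partial_t W = \Lambda \frac{W - W(0, z_2)}{z_1} +
    \frac{W - W(z_1, 0)}{z_2} \Lambda + W(z_1, 0) \Lambda W(0, z_2).
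  \end{equation}
\end{lem}
\begin{proof}
  Since $H$ is symmetric, $G = R(z)R(-z)^T$ satisfies $z\partial_t G =
  G\Lambda - \Lambda G$. The off-diagonal entries of $G$ vanish, as
  one sees from their lowest order terms in $z$ and from $x_+ \neq
  x_-$. The diagonal entries do not depend on $t$, and by \eqref{eq:F}
  they equal $1$ at $t = 0$.

  Differentiating the definition of $W$ and using \eqref{eq:R} gives
  \begin{equation*}
    -\partial_t W = \frac{\Lambda W}{z_1} + \frac{W\Lambda}{z_2} +
    \frac{R(z_1) H R(z_2)^T - \Lambda}{z_1z_2}.
  \end{equation*}
  At $z = 0$, equation \eqref{eq:R} says that $H = R(0)^T \Lambda
  R(0)$. Hence
  \begin{equation*}
    R(z_1) H R(z_2)^T = (1 - z_1W(z_1, 0)) \Lambda (1 - z_2W(0, z_2)),
  \end{equation*}
  and \eqref{eq:W} follows.
\end{proof}

\subsection{Statement of polynomiality}

For a set $T$ of markings let
\begin{equation*}
  \Pi_T^\zeta = \sum_{P \vdash T} \prod_{b \in P}
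  \{(z\partial_t)^{|b| - 1} \delta^\zeta\}_{D_b}
  = \sum_{P \vdash T} \prod_{b \in P}
  D_b \, (-\partial_t)^{|b| - 1} \delta^\zeta(\psi_b).
\end{equation*}
For any $S \subseteq \{1, \dotsc, n\}$ define
\begin{equation*}
  \Omega_S(t) = \sum_{\Gamma, \zeta} \frac 1{|\Aut(\Gamma)|}
  \xi_{\Gamma*}\Big(\prod_v
  \exp(-\{\gamma^{\zeta_v}\}_{\tilde\kappa^{(v)}}) \Pi_{S_v}^{\zeta_v}
  \prod_e W_{\zeta'\zeta''}(\psi', \psi'')\Big).
\end{equation*}
Only finitely many decorated strata occur in this sum. So $\Omega_S$
is a holomorphic function on the disc with values in a finite
dimensional subspace of $A^*(\Mbar_{g, \mathbf w}) \otimes \CC$.

\begin{prop}
  \label{prop:poly}
  The function $\Omega_S(t)$ is a polynomial in $t$.
\end{prop}

The individual graph contributions are in general singular at $t = \pm
i$. For example, on $\Mbar_{1, 1}$ the smooth and the nodal graph
contribute $-t/(24s^2)$ and $t/(24s^2)$ to $\int \Omega_{\{1\}}$.

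\subsection{Proof of polynomiality}

\subsubsection{The initial value}

\begin{lem}
  \label{lem:initial}
  If $|S|$ is odd, then $\Omega_S(0) = 0$. If $|S|$ is even and
  positive, then
  \begin{equation*}
    \Omega_S(0) = 2^{1 - g} \rho_* \sum_m 4^m c_m(\VV).
  \end{equation*}
\end{lem}
\begin{proof}
  We set $t = 0$ and first show that $\Pi_T^\zeta = \zeta^{|T|}
  \Theta_T$. It is enough to do so, degree by degree, in the ring with
  generators $\psi_j$ and $D_{jl} = D_{lj}$ for $j, l \in T$ and
  relations \eqref{eq:diag}. These relations bring every element into
  the form $\sum_{P \vdash T} h_P \prod_{b \in P} D_b$, where $h_P$ is
  a polynomial in the $\psi_b$ for $b \in P$.

  Each partition $Q \vdash T$ defines a homomorphism $\ev_Q$ from this
  ring to the polynomial ring in variables $z_c$, $c \in Q$. It sends
  $\psi_j$ to $z_c$ for $j \in c$, it sends $D_{jl}$ to $-z_c$ for $j,
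  l \in c$, and it kills the other $D_{jl}$. These homomorphisms are
  jointly injective. Indeed, if $Q$ is a finest partition with $h_Q
  \neq 0$, then $\ev_Q$ maps the element above to $h_Q \prod_c
  (-z_c)^{|c| - 1} \neq 0$. The claim now follows from
  Lemma~\ref{lem:moments} and \eqref{eq:Psi}:
  \begin{equation*}
    \ev_Q \Pi_T^\zeta = \prod_{c \in Q} f_{|c|}(z_c)
    = \zeta^{|T|} \prod_{c \in Q} \frac{F_{|c|}(z_c)}{F_0(z_c)}
    = \zeta^{|T|} \ev_Q \Theta_T.
  \end{equation*}

  By this and \eqref{eq:kappa}, the product of the vertex terms of
  $\Omega_S(0)$ is
  \begin{equation*}
    2^{g - 1} \prod_v \zeta_v^{|S_v|} \cdot
    \xi_\Gamma^*\big(\exp(-\{\log F_0\}_\kappa) \Theta_S\big).
  \end{equation*}
  The edge terms are
  \begin{equation*}
    W_{\zeta'\zeta''}(\psi', \psi'') = \frac 12 \sum_{a \in \{0, 1\}}
    (\zeta'\zeta'')^a \frac{1 - F_a(\psi')F_a(\psi'')}{\psi' + \psi''}.
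  \end{equation*}
  Summing over the colorings kills the functions $a$ which are not
  admissible and gives a factor $2$ per vertex for the others. The
  total power of $2$ is then $2^{g - h^1(\Gamma)}$. For odd $|S|$ no
  function is admissible, and for even $|S| > 0$ we compare with
  Lemma~\ref{lem:chern}.
\end{proof}

\subsubsection{Forgetting a light point}

Add a marking $\star$ of weight $\varepsilon$, so small that every set
of markings of total weight less than $1$ stays so when $\star$ is
added to it. Then $(\mathbf w, \varepsilon)$ again satisfies
\eqref{eq:generic}. Let $p\colon \Mbar_{g, (\mathbf w, \varepsilon)}
\to \Mbar_{g, \mathbf w}$ be the map forgetting $\star$.

\begin{lem}
  \label{lem:forget}
  We have $p_* \Omega_{S \cup \{\star\}} = -\partial_t \Omega_S$.
\end{lem}
\begin{proof}
  By \eqref{eq:generic} and the choice of $\varepsilon$, a dual graph
  for $(\mathbf w, \varepsilon)$ arises from a dual graph $\Gamma$ for
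  $\mathbf w$ in one of two ways. Either $\star$ is put on a new
  rational vertex in the middle of an edge, or it is put on a vertex
  of $\Gamma$. The automorphism group of the new graph is the
  stabilizer of that edge or vertex. So we may fix $\Gamma$ with its
  coloring and its factor $1/|\Aut(\Gamma)|$, and sum over its edges
  and vertices.

  Suppose that $\star$ is put on an edge. The moduli space of the new
  vertex is a point, and $\tilde\kappa_0 = 0$ there. With color $\eta$
  this vertex therefore contributes $x_\eta$. After summing over
  $\eta$, the term $W$ of the edge is replaced by the last summand of
  \eqref{eq:W}.

  Suppose that $\star$ is put on a vertex $v$ of color $\zeta$. The
  map forgetting $\star$ at $v$, which we also call $p$, is the
  universal curve over $\Mbar_{g(v), \mathbf w(v)}$. The section of a
  marking $j$ is $D_{j\star}$. The section of a half-edge $h$ is the
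  divisor $\Sigma_h$ on which $h$ and $\star$ lie on a rational
  bubble, and it is disjoint from all other sections. The classes
  $\psi_j$, $D_b$ and $\tilde\kappa_m$ not involving $\star$ are
  compatible with pull-back, and we have the usual formulas
  \begin{equation*}
    p_* \psi_\star^{m + 1} = \tilde\kappa_m, \qquad
    \psi_\star \Sigma_h = 0, \qquad
    \psi_h^{m + 1} = p^*\psi_h^{m + 1} + \Sigma_h \, p^*\psi_h^m
    \qquad (m \ge 0).
  \end{equation*}
  Expand the edge terms by the last formula. Three kinds of terms
  remain.
  \begin{enumerate}
  \item No $\Sigma_h$ occurs and $\{\star\}$ is a block of $P$. By
    \eqref{eq:gamma} this block contributes $p_* \delta^\zeta(\psi_\star)
    = \{\partial_t \gamma^\zeta\}_{\tilde\kappa}$. The effect is to
    apply $-\partial_t$ to $\exp(-\{\gamma^\zeta\}_{\tilde\kappa})$.
  \item No $\Sigma_h$ occurs and $\star$ is joined to a block $b
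    \subseteq S_v$. Since $p_* D_{b \cup \{\star\}} = D_b$, the effect
    is to apply $-\partial_t$ to the factor of $b$.
  \item Exactly one $\Sigma_h$ occurs. Then $\{\star\}$ has to be a
    block, and it contributes $x_\zeta$. The term $W$ of the edge
    containing $h$ is replaced by the first or the second summand of
    \eqref{eq:W}, according to which end of the edge $h$ is.
  \end{enumerate}
  By Lemma~\ref{lem:edge}, the three replacements at an edge add up to
  $-\partial_t W$. So $-\partial_t$ has been applied once to each
  factor, and we conclude by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
  Apply Lemma~\ref{lem:forget} $k$ times. It shows that
  $(-\partial_t)^k \Omega_S(0)$ is the push-forward of
  $\Omega_{S'}(0)$, where $|S'| = |S| + k$, along a map of relative
  dimension $k$. Let $k > 2g + |S|$. By Lemmas~\ref{lem:bundle} and
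  \ref{lem:initial}, the class $\Omega_{S'}(0)$ vanishes in
  codimension greater than $g - 1 + (|S| + k)/2$. This bound is less
  than $k$, so the push-forward is zero. The Taylor series of
  $\Omega_S$ at $0$ is therefore finite.
\end{proof}

\section{Evaluation of the relations}
\label{sec:eval}

\subsection{Substitution}

The recursion $6k a_k = (6k - 1)(6k - 5) a_{k - 1}$ gives
\begin{equation*}
  12z^2 \partial_z A = B + (1 - 2z) A, \qquad
  12z^2 \partial_z B = A + (1 + 2z) B,
\end{equation*}
and hence
\begin{equation}
  \label{eq:AC}
  12z^2 \partial_z \log A = C + 1 - 2z, \qquad
  (12z^2\partial_z - 4z) C = 1 - C^2.
\end{equation}

We now let $t$ tend to $i$ along the imaginary axis, so that $s$ tends
to $0$ and $t = i\sqrt{1 - s^2}$. We substitute
\begin{equation*}
  z = \lambda y, \qquad \lambda = -4is^3.
\end{equation*}
Limits of series in $y$ are taken coefficientwise. Write
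$\alpha^\zeta = \exp(\gamma^\zeta - \gamma_0^\zeta)$.

\begin{lem}
  \label{lem:limit}
  As $s \to 0$ we have, for all $k \ge 1$,
  \begin{equation*}
    (z\partial_t)^{k - 1}(\delta^\zeta - i) =
    (-\zeta s)^k \big(C_k(\zeta y) + o(1)\big), \qquad
    \alpha^\zeta = A(\zeta y) + o(1).
  \end{equation*}
\end{lem}
\begin{proof}
  Since $\mathrm ds/\mathrm dt = t/s$, for a series $h(s, y)$ the
  chain rule gives
  \begin{equation}
    \label{eq:chain}
    z\partial_t (s^k h) = it\, s^{k + 1}
    (12y^2\partial_y - 4ky - 4ys\partial_s) h.
  \end{equation}
  Note that $it = -1$ at $s = 0$. Write $\delta^\zeta = t - sc$ with
  $c = \sum c_m(s) y^m$. Then $c_0 = -\zeta$, and \eqref{eq:riccati}
  becomes
  \begin{equation*}
    c^2 = 1 + 4isy + it (12y^2\partial_y - 4y - 4ys\partial_s) c.
  \end{equation*}
  The operator on the right raises the degree in $y$. So this equation
  determines the $c_m$ recursively and shows that they are holomorphic
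  at $s = 0$. At $s = 0$ it is the second equation of \eqref{eq:AC},
  whose solution with constant term $-\zeta$ is $\zeta C(\zeta y)$. As
  $t - i = O(s^2)$, this proves the first claim for $k = 1$, with an
  error term which is holomorphic in $s$. The cases $k > 1$ follow
  from \eqref{eq:chain} and the definition of $C_k$.

  For $m \ge 1$, the equation $\partial_t \gamma_m = \delta_{m + 1}$
  becomes
  \begin{equation*}
    \frac{\mathrm d\gamma_m}{\mathrm ds} =
    \frac{c_{m + 1}(s)}{4its\lambda^m} =
    \left(\frac{c_{m + 1}(0)}{12m} + o(1)\right)
    \frac{\mathrm d\lambda^{-m}}{\mathrm ds}.
  \end{equation*}
  Integrating, we find that $\lambda^m\gamma_m$ tends to $c_{m +
    1}(0)/(12m)$. By the first equation of \eqref{eq:AC}, this is the
  coefficient of $y^m$ in $\log A(\zeta y)$.
\end{proof}

\subsection{Leading coefficients}

\begin{proof}[Proof of Proposition~\ref{prop:fz}]
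  By Proposition~\ref{prop:poly},
  \begin{equation*}
    \widehat\Omega_S = \sum_{T \subseteq S} (-i)^{|S \setminus T|} \Omega_T
  \end{equation*}
  is a polynomial in $t$. It is given by the same graph sum as
  $\Omega_S$, with $\delta^\zeta - i$ in place of $\delta^\zeta$ in
  the factors $\Pi$. To see this, expand the factors belonging to
  blocks of size one.

  Use \eqref{eq:kappa} to pass from $\tilde\kappa$ to $\kappa$, which
  moves a factor $e^{-\gamma(\psi_h)}$ to each half-edge. The identity
  $R(0)R(0)^T = 1$ gives $e^{-2\gamma_0} = 1 + x_\zeta^2 = 2\zeta
  sx_\zeta$. So a vertex of color $\zeta$ now contributes
  \begin{equation*}
    (2\zeta sx_\zeta)^{g(v) - 1}
    \exp(-\{\log \alpha^\zeta\}_{\kappa^{(v)}})
    \sum_{P \vdash S_v} \prod_{b \in P}
    \{(z\partial_t)^{|b| - 1}(\delta^\zeta - i)\}_{D_b},
  \end{equation*}
  and an edge contributes
  \begin{equation*}
    \frac{(\zeta' + \zeta'') sx_{\zeta'} \,
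      \alpha^{\zeta'}(\psi')^{-1} \alpha^{\zeta''}(\psi'')^{-1}
      - 1 - \delta^{\zeta'}(\psi') \delta^{\zeta''}(\psi'')}
    {\psi' + \psi''}.
  \end{equation*}

  Multiply the codimension $r$ part by $\lambda^r$, for every $r$.
  This substitutes $z = \lambda y$ in all the series. It also gives a
  factor $\lambda$ for each edge, which cancels the one arising in the
  denominator. We apply Lemma~\ref{lem:limit} and $x_\zeta \to i$. The
  contribution of a vertex, divided by $(2is)^{g(v) - 1}
  (-s)^{|S_v|}$, tends to the vertex term of $\cR_S$, including the
  sign $\zeta^{g(v) - 1 + |S_v|}$. At an edge we have
  \begin{equation*}
    -1 - \delta^{\zeta'}(\lambda\psi') \delta^{\zeta''}(\lambda\psi'')
    = is \big(\zeta' C(\zeta'\psi') + \zeta'' C(\zeta''\psi'') + o(1)\big),
  \end{equation*}
  so its contribution, divided by $2is$, tends to $\Delta_e$. In
  particular $\Delta_e$ is a power series.

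  The number of edges plus $\sum_v (g(v) - 1)$ is $g - 1$ for every
  graph. Writing $[\,\cdot\,]_r$ for the codimension $r$ part, we
  obtain
  \begin{equation*}
    [\cR_S]_r = \lim_{s \to 0}
    \frac{(-4is^3)^r}{(2is)^{g - 1} (-s)^{|S|}}
    [\widehat\Omega_S(t)]_r.
  \end{equation*}
  The polynomial $\widehat\Omega_S$ stays bounded as $t \to i$. Hence
  the limit is zero as soon as $3r > g - 1 + |S|$.
\end{proof}

\subsection{Final remarks}

Pixton's list \cite{Pi12} also contains relations indexed by a
partition and by higher insertions at the markings. They arise from
those of Proposition~\ref{prop:fz} by multiplying with $\psi$-classes
and pushing forward along forgetful maps; see
\cite[Section~6.4]{Ja13} and \cite[Section~3.5]{PPZ15}. So they hold
in Chow as well.

In Section~\ref{sec:eval} we used only the leading polar coefficient
of $\widehat\Omega_S$ at $t = i$. By Proposition~\ref{prop:poly} the
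other polar coefficients are also relations in Chow. In view of
\cite{Ja18} and \cite{GeJa26}, we do not expect them to go beyond
Pixton's.

\end{document}
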